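\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\kc}{k_{3}^{c}}
\title{A nonperturbative look at transition amplitudes in $(2+1)$-dimensional causal dynamical triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Cooperman, Lee, and Miller argued within a minisuperspace truncation that the seemingly Lorentzian de Sitter geometries of $(2+1)$-dimensional causal dynamical triangulations are Euclidean geometries shaped by constraints. They noted that this argument does not settle the conjecture that Lorentzian de Sitter spacetime dominates the ground state, and they called for an Osterwalder-Schrader-type theorem. We treat both problems in the untruncated lattice theory. For every $k_{0}$ there is a critical coupling $\kc$ below which no ground state exists. Above $\kc$ we prove a reconstruction theorem with no cutoff on the spatial volume. There the Euclidean volume profile lies under an explicit hyperbolic cosine for all boundary geometries, and its continuation to real time is bounded. The conjecture therefore fails at every noncritical coupling. We also prove that, whenever the density of $(2,2)$ simplices exceeds $1/3$, the volume constraint selects either side of $\kc$ according to a finite threshold, and large universes extend over the whole time interval.
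\end{abstract}

\section{Shape and signature}\label{intro}

Numerical studies of a quantum field theory almost always take place in Euclidean signature. One recovers the Lorentzian theory afterwards: reflection positivity supplies a Hilbert space and a Hamiltonian, and the Hamiltonian supplies the evolution in real time \cite{OS,Luscher}. The shape of a Euclidean expectation value can therefore mislead. A harmonic oscillator pinned at both ends follows a hyperbolic cosine in Euclidean time precisely because it oscillates in real time. In a theory of gravity, whose expectation values describe spacetime itself, one is nevertheless tempted to read the signature from the shape.

Causal dynamical triangulations \cite{AJL1,AL} provides an instance. Simulating transition amplitudes between large spheres in $2+1$ dimensions, Cooperman and Miller found spatial volumes resembling those of Lorentzian de Sitter spacetime, and they conjectured that this spacetime dominates the ground state \cite{CM}. Cooperman, Lee, and Miller then reproduced the same shapes in a Euclidean minisuperspace model, in which the Lagrange multiplier of the volume constraint reverses the sign of the cosmological constant \cite{CLM}. They observed, however, that the same reasoning could start from the Lorentzian model and reach the opposite conclusion. They closed by repeating the call of \cite{Cooperman} for a reconstruction theorem.

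Other studies of the volume profile likewise rest on simulations and reduced models \cite{BL,BH,BR}. Two rigorous results on the full model are the starting point of our work. Ambj\o rn, Jurkiewicz, and Loll proved reflection positivity about time slices and defined a Hamiltonian on the finite-dimensional space of geometries of bounded spatial volume \cite{AJL1}. Durhuus and Jonsson bounded the number of causal triangulations exponentially and proved that its growth rate, summed over all time extents, exists \cite{DJ}. In $1+1$ dimensions, where the transfer matrix is explicit, its spectrum is under rigorous control \cite{HSYZ,DPRU}, and hyperbolic profiles are known to arise \cite{AJWZ}.

We now replace the minisuperspace argument by theorems about the full sum over causal triangulations. We remove the volume cutoff and find the range of couplings, sharp up to its endpoint, in which a Lorentzian theory can be reconstructed (theorem \ref{T1}). Throughout that range we bound the Euclidean profile by a hyperbolic cosine (theorem \ref{T2}), and we show that the real-time universe stays bounded (theorem \ref{T3}). Finally, we show that the constraints select this range or its complement, and we prove that a temporally extended phase exists (theorem \ref{T4}).

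We set up the transfer matrix in section \ref{CDT} and revisit the minisuperspace model in section \ref{model}. We prove the reconstruction theorem in section \ref{recon}, refute the conjecture in section \ref{refute}, and analyze the volume constraint in section \ref{extension}. We state what remains open in section \ref{conclusion}. Four appendices contain the combinatorial derivations.

\section{Causal dynamical triangulations}\label{CDT}

A time slice is an oriented simplicial triangulation $\Gamma$ of $\mathsf{S}^{2}$. Its volume $|\Gamma|$ is its number of triangles. We write $\Delta$ for the boundary of a tetrahedron, so $|\Delta|=4$. A slab is a simplicial triangulation of $\mathsf{S}^{2}\times[0,1]$ with all vertices on the boundary, in which every simplex whose vertices lie in one boundary component is contained in that component. A causal triangulation $\mathcal{T}$ consists of $T$ slabs glued in sequence. Its slices carry labels $\tau=0,\ldots,T$ and have volumes $n(\tau)$, denoted $N_{2}^{\mathrm{SL}}(\tau)$ in \cite{CLM}. Isomorphisms preserve $\tau$ and orientation. A slab from $\Gamma$ to $\Gamma'$ has
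\begin{equation}\label{count}
N_{3}=|\Gamma|+|\Gamma'|+N_{22}
\end{equation}
tetrahedra, where $N_{22}$ counts those of type $(2,2)$.

The Wick-rotated action is $-k_{0}N_{0}+k_{3}N_{3}$ plus terms depending only on $T$ and the boundary volumes \cite{CM}. A slice $\Gamma$ has $|\Gamma|/2+2$ vertices. Up to a factor that cancels from expectation values, the weight $w(\mathcal{T})$ is therefore the product over slabs of $\exp[k_{0}(|\Gamma|+|\Gamma'|)/4-k_{3}N_{3}]$. The transition amplitude is
\begin{equation}\label{Z}
Z_{T}(\Gamma,\Gamma')=\sqrt{|\Aut\Gamma|\,|\Aut\Gamma'|}\sum_{\mathcal{T}:\,\Gamma\to\Gamma'}\frac{w(\mathcal{T})}{|\Aut\mathcal{T}|}=\sum_{N}G_{T}(N;\Gamma,\Gamma')\,e^{-k_{3}N}.
\end{equation}
Here $G_{T}(N;\Gamma,\Gamma')$ is the amplitude at fixed $N_{3}=N$, and $k_{3}$ is the Lagrange multiplier of the volume constraint. An automorphism is determined by the image of one directed edge of one slice. Hence $\sqrt{|\Aut\Gamma|\,|\Aut\Gamma'|}/|\Aut\mathcal{T}|$ lies between $1$ and $3N_{3}$.

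Following \cite{AJL1}, we define the transfer matrix $M(\Gamma,\Gamma')=Z_{1}(\Gamma,\Gamma')$ on the space $\ell^{2}$ of square-summable functions of the slice geometry. Its entries are finite sums, and time reversal makes it symmetric. Two triangulations can be glued along $\Sigma$ in $|\Aut\Sigma|$ ways, so the orbit-stabilizer theorem gives $Z_{T}=M^{T}$. The periodic partition function is $\Tr M^{T}$. We write $n$ for the operator of multiplication by $|\Gamma|$, $P_{b}$ for the projector onto volume $b$, and $\lambda(k_{3})=\|M(k_{3})\|$.

We need two combinatorial facts. The first is theorem 1 of \cite{DJ}: there is a constant $C$ such that
\begin{equation}\label{DJbound}
\#\{\mathcal{T}:N_{3}(\mathcal{T})=N\}\le C^{N}\quad\text{for all }N.
\end{equation}
The second, derived in appendix \ref{slab}, is that any $\Gamma$ and $\Gamma'$ are joined by a slab of $|\Gamma|+|\Gamma'|+4$ tetrahedra. Consequently the number of slices of volume $b$ is also exponentially bounded, and
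\begin{equation}\label{lower}
M(\Gamma,\Gamma')\ge e^{-A(|\Gamma|+|\Gamma'|)-4k_{3}},\qquad A=k_{3}-\frac{k_{0}}{4}.
\end{equation}
Below, $C$ denotes constants that may change from line to line and never depend on $N$ or on the boundary geometries.

\section{Model and expectation}\label{model}

We recall the model of \cite{CLM} only as a guide; no proof depends on it. In terms of $\rho=\sqrt{V_{2}}$ and proper time, its constrained action is
\begin{equation}
S=\frac{1}{8\pi G}\int\mathrm{d}t\,(\dot{\rho}^{2}+\mu\rho^{2}),\qquad\mu=8\pi G\lambda_{V_{3}}-\Lambda,
\end{equation}
where $\lambda_{V_{3}}$ is the multiplier that fixes the spacetime volume $V_{3}$. For boundary volumes $V_{b}$ at $t=\pm t_{\mathrm{f}}$, the solution is
\begin{equation}\label{mini}
V_{2}(t)=V_{b}\,\frac{\cosh^{2}(\sqrt{\mu}\,t)}{\cosh^{2}(\sqrt{\mu}\,t_{\mathrm{f}})},\qquad\mu>-\frac{\pi^{2}}{4t_{\mathrm{f}}^{2}}.
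\end{equation}
The Lorentzian-like branch $\mu>0$ occurs exactly when $V_{3}<2t_{\mathrm{f}}V_{b}$.

The fixed duration is essential here, although it is not imposed in \cite{CLM}. With a free lapse, the condition given there for a portion of a $3$-sphere of radius $\ell$ reads
\[
\sqrt{4\pi}\,V_{3}V_{b}^{-3/2}=x^{-3}\left(\cos^{-1}x+x\sqrt{1-x^{2}}\right),\qquad x^{2}=V_{b}/4\pi\ell^{2}.
\]
The right hand side takes every positive value for $0<x<1$, so the volume constraint alone never forces the Lorentzian-like branch. We accordingly keep $T$ fixed, as the simulations do.

Equation \eqref{mini} suggests three properties of the full theory. The sign of $\mu$ should decide whether a ground state exists. For $\mu>0$ the real-time profile should oscillate. Negative $\mu$ should be accessible at each finite duration, within a window that shrinks as the duration grows. We now establish these properties, with $k_{3}-\kc$ in the role of $\mu$.

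\section{Threshold and reconstruction}\label{recon}

Define $\kc=\inf\{k_{3}:M(k_{3})\text{ is bounded}\}$. By \eqref{DJbound} the entries of $M$ are summable for large $k_{3}$, and by \eqref{lower} they are unbounded for $k_{3}<k_{0}/4$. Thus $\kc$ is finite, and $A_{c}=\kc-k_{0}/4\ge0$. Since the entries decrease with $k_{3}$, $M$ is bounded for every $k_{3}>\kc$.

\begin{theorem}\label{T1}
Let $k_{0}$ be any real number.
\begin{enumerate}
\item[(i)] If $k_{3}<\kc$ and $(\kc-k_{3})(T-2)>2A_{c}$, then $\Tr M^{T}$ and every $Z_{T}(\Gamma,\Gamma')$ diverge.
\item[(ii)] If $k_{3}>\kc$, then $M$ is compact, and $\Tr M^{T}$ is finite for large $T$. As the boundaries recede, or as the period grows, correlation functions of bounded functions of the slices converge to those of a single ground state. This state is stationary, reflection positive about slices, and exponentially clustering.
\item[(iii)] In the latter case $H=-\ln(|M|/\lambda)$ is a self-adjoint operator on $\mathcal{H}=(\ker M)^{\perp}$ with discrete nonnegative spectrum, a simple ground state $\Omega$, and a gap. The correlation functions at positive even time separations have a unique bounded holomorphic continuation to separations with positive real part. Its boundary values are the correlation functions of the unitary evolution $e^{-iHt}$.
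\end{enumerate}
\end{theorem}

\begin{proof}
(i) Choose $k'\in(k_{3},\kc)$ with $(k'-k_{3})(T-2)>2A_{c}$. Since $M(k')$ is unbounded, the norms of its blocks are not summable. Hence $\|P_{b}M(k')P_{b'}\|\ge s^{-4}$ for infinitely many pairs $(b,b')$, where $s=b+b'$.

For such a pair, restrict $M(k_{3})$ to the finitely many slices of volume at most $s$. By \eqref{count} the largest eigenvalue of this matrix satisfies $\nu\ge e^{(k'-k_{3})s}s^{-4}$. Let $\phi\ge0$ be a corresponding unit eigenvector, so that $\phi(\Sigma)\le1$. Applying \eqref{lower} at $\kc$ gives $M(\Gamma,\Sigma)\ge c_{\Gamma}e^{-A_{c}s}\phi(\Sigma)$, with $c_{\Gamma}>0$ independent of $s$. Therefore
\[
Z_{T}(\Gamma,\Gamma')\ge c_{\Gamma}c_{\Gamma'}\,e^{-2A_{c}s}\,\nu^{T-2},
\]
which diverges as $s\to\infty$. Finally, $\Tr M^{T}\ge Z_{T}(\Delta,\Delta)$.

(ii) Fix $0<\delta<k_{3}-\kc$, and set $\tilde{\lambda}=\lambda(k_{3}-\delta)$. By \eqref{count} the entries of $e^{\delta n}Me^{\delta n}$ are at most those of $M(k_{3}-\delta)$. Hence
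\begin{equation}\label{key}
\|e^{\delta n}Me^{\delta n}\|\le\tilde{\lambda},\qquad\|e^{\delta n}|M|\,\|=\|e^{\delta n}M\|\le\tilde{\lambda}.
\end{equation}
Because slices are exponentially bounded in number, $e^{-\delta n}$ is compact, and a sufficiently high power of it has finite trace. By \eqref{key} the same holds for $M$.

Suppose that $Mf=\pm\lambda f$ for a real unit vector $f$. Then $\lambda=|\langle f,Mf\rangle|\le\langle|f|,M|f|\rangle\le\lambda$. All entries of $M$ are positive, so equality forces $f$ to have one sign. Thus $\lambda$ is a simple eigenvalue with eigenvector $\Omega>0$, and $-\lambda$ is not an eigenvalue. It follows that $(M/\lambda)^{T}\to|\Omega\rangle\langle\Omega|$ exponentially fast in trace norm. With either type of boundary condition, the correlation functions converge to
\begin{equation}\label{vac}
\langle\Omega|\mathcal{O}_{1}(M/\lambda)^{\tau_{2}-\tau_{1}}\mathcal{O}_{2}\cdots(M/\lambda)^{\tau_{r}-\tau_{r-1}}\mathcal{O}_{r}|\Omega\rangle,
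\end{equation}
and these cluster exponentially. They describe a stationary reversible Markov chain with distribution $\Omega^{2}$.

Let $F$ depend on the slices at $\tau\ge0$, and set $\hat{F}(\Gamma)=\Omega(\Gamma)\,\mathbb{E}[F\,|\,\Gamma_{0}=\Gamma]$. By the Markov property, the expectation of $F$ times its reflected conjugate is $\|\hat{F}\|^{2}\ge0$. The vectors $\hat{F}$ are dense in $\ell^{2}$, and translation by one step acts on them as $M/\lambda$. This identifies $\ell^{2}$ and $M/\lambda$ with the Osterwalder-Schrader Hilbert space and time translation.

(iii) The spectral statements follow from the proof of (ii). Extend $e^{-zH}$ by zero on $\ker M$. The function $\langle\Omega|\mathcal{O}_{1}e^{-z_{1}H}\mathcal{O}_{2}\cdots e^{-z_{r-1}H}\mathcal{O}_{r}|\Omega\rangle$ is bounded and holomorphic for $\mathrm{Re}\,z_{j}>0$, and it is continuous up to the imaginary axes. It equals \eqref{vac} at positive even integers. At $z_{j}=it_{j}$ it is the real-time correlation function of the $\mathcal{O}_{j}$ compressed to $\mathcal{H}$. The zeros of a nonzero bounded holomorphic function on a half-plane obey the Blaschke condition, which the even integers violate. Applying this fact to each variable in turn proves uniqueness.
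\end{proof}

The passage from a compact transfer matrix to a Hamiltonian is standard. The content of theorem \ref{T1} is that this passage is available as soon as the amplitudes converge for all $T$, except possibly at $\kc$ itself. We have not assumed that $M$ is positive or injective.

\section{Envelope and refutation}\label{refute}

Throughout this section $0<\delta<k_{3}-\kc$, so $A>0$. We set
\begin{equation}
L=\frac{A}{2\delta},\qquad B=\frac{\ln\tilde{\lambda}+8A+4k_{3}}{2\delta},\qquad m=\ln\left(1+\frac{1}{L}\right).
\end{equation}
Since $\tilde{\lambda}\ge M(\Delta,\Delta)$, the bound \eqref{lower} gives $B\ge0$. We write $\langle\,\cdot\,\rangle_{T}$ for expectation values in the ensemble \eqref{Z}.

\begin{theorem}\label{T2}
For all $\Gamma$, $\Gamma'$, and $0<\tau<T$,
\begin{equation}\label{env}
\langle n(\tau)\rangle_{T}\le(1+L)\left[|\Gamma|\,e^{-m\tau}+|\Gamma'|\,e^{-m(T-\tau)}+2B\right].
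\end{equation}
For $|\Gamma|=|\Gamma'|=b$ the right hand side is $2(1+L)\{b\,e^{-mT/2}\cosh[m(\tau-T/2)]+B\}$.
\end{theorem}

\begin{proof}
Consider $s$ slabs between slices $\Sigma$ and $\Sigma'$. We bound $Z_{s}(k_{3}-\delta)$ above by $\tilde{\lambda}^{s}$. We bound $Z_{s}(k_{3})$ below by \eqref{lower}, taking all intermediate slices equal to $\Delta$. Jensen's inequality then gives
\[
\delta\langle N_{3}\rangle_{s}\le\ln\frac{Z_{s}(k_{3}-\delta)}{Z_{s}(k_{3})}\le A(|\Sigma|+|\Sigma'|)+2\delta Bs.
\]
Each interior slice contributes twice its volume to $N_{3}$. Write $u_{t}=\langle n(t)\rangle_{T}$, which is finite by this estimate. Conditioning on the slices at $\sigma<\sigma'$ and averaging, we obtain
\begin{equation}\label{cacc}
\sum_{\sigma<t<\sigma'}u_{t}\le L(u_{\sigma}+u_{\sigma'})+B(\sigma'-\sigma).
\end{equation}
Inequalities of this type yield decay, as in Saint-Venant's principle \cite{Toupin}. Let $q=e^{-m}=L/(1+L)$. Take $\sigma=\max(\tau-r-1,0)$ and $\sigma'=\min(\tau+r+1,T)$ in \eqref{cacc}, multiply by $(1-q)q^{r}$, and sum over $r\ge0$:
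\[
\sum_{0<t<T}q^{|t-\tau|}u_{t}\le\frac{L(1-q)}{q}\sum_{\substack{0<t<T\\ t\ne\tau}}q^{|t-\tau|}u_{t}+\frac{L}{q}\left(q^{\tau}u_{0}+q^{T-\tau}u_{T}\right)+\frac{2B}{1-q}.
\]
Since $L(1-q)/q=1$, the terms with $t\ne\tau$ cancel. Since $L/q=1/(1-q)=1+L$, what remains is \eqref{env}.
\end{proof}

Above $\kc$, large and well separated boundaries thus always produce a valley. The bound depends on the boundaries only through their volumes, so it survives the averaging over boundary geometries performed in \cite{CM,CLM}. It also passes to ensembles of exactly fixed volume $\bar{N}_{3}$. By Markov's inequality, \eqref{env} multiplied by $T/\theta$ holds at all $\tau$ for every $\bar{N}_{3}$ outside a set of probability $\theta$ in the ensemble \eqref{Z}.

We next continue the valley to real time. Let $\Gamma'=\Gamma$. By \eqref{key} the function
\[
\Phi(z,z')=\langle\Gamma|e^{-zH}\,n\,e^{-z'H}|\Gamma\rangle
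\]
is bounded and holomorphic for $\mathrm{Re}\,z,\mathrm{Re}\,z'>1$. At even integers $(\tau,T-\tau)$ it equals $\lambda^{-T}Z_{T}\langle n(\tau)\rangle_{T}$, and it is the only such function by the Blaschke argument. For even $T\ge4$, the profile continued from the central slice is therefore
\begin{equation}
\mathcal{V}(t)=\langle\Psi(t)|\,n\,|\Psi(t)\rangle,\qquad\Psi(t)=Z_{T}^{-1/2}\,e^{-iHt}|M|^{T/2}|\Gamma\rangle.
\end{equation}

\begin{theorem}\label{T3}
The real-time volume $\mathcal{V}(t)$ is almost periodic, and for all real $t$
\begin{equation}\label{real}
\mathcal{V}(t)\le2L\,\langle n(T/2-1)\rangle_{T-2}+2B.
\end{equation}
Moreover, for every state in $\mathcal{H}$, the probability that the volume exceeds $x$ tends to zero as $x\to\infty$, uniformly in $t$.
\end{theorem}

\begin{proof}
Removing one factor of $|M|$ from $\Psi(t)$ and using \eqref{key}, we find
\[
\langle\Psi(t)|e^{2\delta n}|\Psi(t)\rangle\le\tilde{\lambda}^{2}Z_{T-2}/Z_{T}.
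\]
Let $f=M^{T/2-1}|\Gamma\rangle$. Then $f^{2}/Z_{T-2}$ is the distribution of the central slice for $T-2$ slabs. Dropping positive terms gives $Z_{T}=\langle f,M^{2}f\rangle\ge\sum_{\Sigma}f(\Sigma)^{2}M(\Sigma,\Delta)^{2}$. By \eqref{lower} and Jensen's inequality,
\[
\ln(Z_{T-2}/Z_{T})\le2A\,\langle n(T/2-1)\rangle_{T-2}+8A+8k_{3}.
\]
A second use of Jensen's inequality, $2\delta\mathcal{V}(t)\le\ln\langle\Psi(t)|e^{2\delta n}|\Psi(t)\rangle$, yields \eqref{real}.

Since $n^{1/2}|M|$ is bounded, the eigenvector expansion of $n^{1/2}\Psi(t)$ converges uniformly in $t$. Thus $\mathcal{V}$ is a uniform limit of trigonometric polynomials. The last claim holds for finite sums of eigenvectors, and it follows for all states by approximation in norm.
\end{proof}

In Lorentzian de Sitter spacetime the throat is the smallest slice, and the volume grows without bound. By \eqref{real}, the throat of the Euclidean valley instead controls the \emph{largest} volume that the universe attains in real time. This recurrent behavior is that of a negative cosmological constant.

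We can now dispose of the conjecture of \cite{CM} for every $k_{0}$ and every $k_{3}\ne\kc$. Below $\kc$ there is no ground state. Above $\kc$ the ground state is unique and stationary, and \eqref{key} gives $\langle\Omega|e^{2\delta n}|\Omega\rangle\le(\tilde{\lambda}/\lambda)^{2}$. The probability that the volume exceeds $x$ anywhere among $T$ slices is then at most $T(\tilde{\lambda}/\lambda)^{2}e^{-2\delta x}$. By the Borel-Cantelli lemma, $n(\tau)=O(\ln|\tau|)$ almost surely, whereas a de Sitter profile grows exponentially. Reconstruction does not rescue the conjecture either, since by theorem \ref{T3} no state expands forever. The ambiguity noted in \cite{CLM} does not arise, because we never choose a signature for an effective action.

\section{Constraint and extension}\label{extension}

It remains to see which side of $\kc$ the constraints select. Fix $T\ge2$ and the boundaries. On $(\kc,\infty)$ the mean $\langle N_{3}\rangle_{T}$ is continuous and strictly decreasing in $k_{3}$. It falls from a limit $N^{*}\le\infty$ to the least possible volume $N_{\min}$, and appendix \ref{slab} gives $N_{\min}\le|\Gamma|+|\Gamma'|+12T$. Every target volume between $N_{\min}$ and $N^{*}$ therefore determines a unique multiplier $k_{3}>\kc$, to which theorems \ref{T1}, \ref{T2}, and \ref{T3} apply.

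To describe larger volumes, we define the critical coupling at finite duration:
\begin{equation}
\kappa_{T}=\inf\left\{k:\text{for some }C,\ G_{T}(N;\Gamma,\Gamma')\le e^{kN+C(|\Gamma|+|\Gamma'|)}\text{ for all }N,\Gamma,\Gamma'\right\}.
\end{equation}
For $k_{3}>\kappa_{T}$ we have $Z_{T}\le e^{C(|\Gamma|+|\Gamma'|)}$. Appending the slab of appendix \ref{slab} shows that $\kappa_{T}\le\kappa_{T+1}$. Boundedness of $M$ above $\kc$ and theorem \ref{T1}(i) give
\begin{equation}\label{kappa}
\kc-\frac{2A_{c}}{T-2}\le\kappa_{T}\le\kc\qquad(T\ge3).
\end{equation}

Matrix elements of $M$ between nonnegative vectors are log-convex in $(k_{0},k_{3})$ and increase with $k_{0}$. Hence $\kc$ is a convex nondecreasing function of $k_{0}$. By \eqref{count} the weight equals $\exp[-(k_{3}-k_{0}/4)N_{3}-k_{0}N_{22}/4]$, so the quantity
\begin{equation}
\varrho(k_{0})=1-4\,\frac{\mathrm{d}\kc}{\mathrm{d}k_{0}}\qquad\text{(right derivative)}
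\end{equation}
is the thermodynamic definition of the density $N_{22}/N_{3}$, the order parameter of \cite{AJL2}.

\begin{theorem}\label{T4}
The condition $\varrho(k_{0})>1/3$ holds on a nonempty half-line of couplings $k_{0}$. It has the following consequences.
\begin{enumerate}
\item[(i)] $\kappa_{T}<\kc$ for every $T$, and $\kappa_{T}<\kappa_{T+2}$ for all large $T$.
\item[(ii)] The threshold is finite, with $N^{*}\le C_{T}(|\Gamma|+|\Gamma'|)$. A multiplier that produces a mean volume above $N^{*}$ lies below $\kc$.
\item[(iii)] For even $T$ there are $\eta>0$ and boundaries of arbitrarily large common volume $b$ such that, at $k_{3}=\kc$, $\langle n(\tau)\rangle_{T}\ge\eta b$ for all $\tau$. For these boundaries $N^{*}-N_{\min}$ is of order $b$.
\item[(iv)] For every large $T$ there are $\eta>0$ and an infinite set $\mathcal{N}$ of integers with the following property. Suppose that $|\Gamma|+|\Gamma'|\le\eta\bar{N}_{3}$ and $\bar{N}_{3}-|\Gamma|-|\Gamma'|\in\mathcal{N}$. In the ensemble with exactly $\bar{N}_{3}$ tetrahedra, with probability at least $1-e^{-\eta\bar{N}_{3}}$,
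\[
n(\tau)>\eta\bar{N}_{3}\quad\text{for all }4\le\tau\le T-4.
\]
\end{enumerate}
\end{theorem}

We prove this theorem in three steps. In appendix \ref{split} we show that $\kappa_{2}<\kc$: when $(2,2)$ simplices are abundant, a small slice next to a large one gains entropy by splitting its vertices. In appendix \ref{reflect} we use reflections to propagate this strict inequality to all $T$. In appendix \ref{volumes} we deduce the statements about volumes.

Theorems \ref{T2} and \ref{T4} give the two branches of \cite{CLM} in the full theory. If the spacetime volume is small relative to the boundaries, the multiplier exceeds $\kc$, and the profile lies under a hyperbolic cosine. If it is large, every slice away from the ends is larger than both boundaries, and there is no stalk. Part (iv) also shows that the slices do not disappear at very negative $k_{0}$, a possibility left open in \cite{AJL2}.

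The hypothesis of theorem \ref{T4} is directly measurable. For $29$ slices and $\bar{N}_{3}=30850$, the profiles of \cite{CLM} turn from concave to convex near boundary volume $300$. A flat profile of that height has $N_{3}-N_{22}=2\cdot28\cdot300$, which suggests $\varrho\approx0.46$. This rough estimate, which is not part of any proof, places those simulations within the theorem's range.

\section{Signature and shape}\label{conclusion}

Cooperman, Lee, and Miller attributed the Lorentzian-like geometries of causal dynamical triangulations to constraints acting in a Euclidean theory. We have established their mechanism without truncation, and we have supplied a lattice reconstruction theorem. The result also corrects their closing suggestion that both kinds of ensemble continue to Lorentzian de Sitter spacetime. On the branch $k_{3}>\kc$, the continuation is bounded and recurrent. On the branch $k_{3}<\kc$, where the minisuperspace model places Euclidean de Sitter space, the transfer matrix is unbounded, and no ground state exists. A derivation of Lorentzian de Sitter spacetime must therefore work at or below $\kc$, or in a limit approaching $\kc$.

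Our results have definite limits. They hold at finite lattice spacing, and theorems \ref{T1}, \ref{T2}, and \ref{T3} exclude the point $k_{3}=\kc$. We have not shown that $e^{-iHt}$ reproduces the path sum before Wick rotation. The envelope \eqref{env} is an upper bound, with a rate linear in $k_{3}-\kc$ where the model predicts a square root; we have not derived the exact form \eqref{mini}. Theorem \ref{T4}(iv) covers infinitely many volumes rather than all of them. Finally, whether a particular simulated ensemble has $k_{3}>\kc$ is a numerical question. The model of section \ref{model} says that the Lorentzian-like ensembles do, and comparing their tuned couplings with $\kc$ would test this.

\appendix

\section{Construction of a slab between arbitrary slices}\label{slab}

Durhuus and Jonsson join an arbitrary slice to $\Delta$ by a slab \cite{DJ}; we need a variant for two arbitrary slices. Remove a triangle $abc$ from $\Gamma$ and a triangle $xyz$ from $\Gamma'$, leaving discs $D$ and $D'$. The slab consists of the cone over $D$ with apex $x$, the cone over $D'$ with apex $a$, and the six tetrahedra
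\[
abcz,\quad bxyz,\quad abyz,\quad abxy,\quad bcxz,\quad acxz.
\]
It has $|\Gamma|+|\Gamma'|+4$ tetrahedra.

To check the topology, first let $\Gamma'$ be the boundary of a tetrahedron $uxyz$. The tetrahedra $abcz$, $abyz$, and $auyz$ form a prism with base $abc$, top $uyz$, and lateral annulus $Y$. The remaining tetrahedra form the cone with apex $x$ over the disc $D\cup Y$. This cone is a ball meeting the prism exactly in $Y$, so the union is $\mathsf{S}^{2}\times[0,1]$. The three tetrahedra containing $u$ form the cone over $D'$ with apex $a$. Replacing $D'$ by any other triangulated disc with boundary $xyz$ preserves both the topology and the simplicial property. Interchanging the labels $y$ and $z$ on $\Gamma'$ realizes either orientation.

\section{Derivation of $\kappa_{2}<\kc$}\label{split}

We first show that $\varrho>1/3$ on a half-line. Take a $(2,2)$ simplex in any slab, and divide each of its two spacelike edges into $p$ parts by stellar subdivisions. The resulting slab has at least $p^{2}$ tetrahedra and $O(p)$ boundary triangles. The entries of $M$ are thus unbounded for $k_{3}<0$, so $\kc\ge0$. The slope of a convex nondecreasing function that is bounded below tends to zero at $-\infty$. Hence $\varrho$ is nonincreasing and tends to $1$ as $k_{0}\to-\infty$.

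\paragraph{Splitting sites.}
Consider a slab, and call one of its slices outer and the other inner, with volumes $n_{0}$ and $n_{1}$. A \emph{site} is an inner vertex $w$ together with an unordered pair of distinct outer edges $va$ and $vc$ such that $vaw$ and $vcw$ are triangles. We claim that there are at least $N_{22}-n_{1}/2$ sites.

The link of $w$ is a disc, and its inner vertices span exactly its boundary circle. The complement of this circle is connected and retracts onto the subcomplex $R_{w}$ spanned by the outer vertices of the link. Thus $R_{w}$ is connected. If it has $e_{w}$ edges, it has at least $e_{w}-1$ pairs of adjacent edges, and each pair is a site. Now $\sum_{w}e_{w}$ counts the triangles with two outer vertices and one inner vertex. Each of these lies in two tetrahedra, so $\sum_{w}e_{w}=3n_{0}/2+N_{22}$. There are $n_{1}/2+2$ inner vertices, and $n_{0}\ge4$, which proves the claim.

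At a site, the path $a,w,c$ cuts the link of $v$ into two discs. Replace $v$ by two vertices $v_{1}$ and $v_{2}$, cone each over one of the discs, and add the tetrahedra $v_{1}v_{2}aw$ and $v_{1}v_{2}cw$. This exchanges the star of $v$ for another ball attached along the same disc, so the result is a slab. Both $n_{0}$ and $N_{3}$ increase by $2$, while $n_{1}$ and $N_{22}$ are unchanged. Contracting the marked edge $v_{1}v_{2}$ recovers the original slab and its site, and the two marked objects have the same automorphism group.

Now consider triangulations of two slabs, with middle volume $n_{1}$ and with $N_{22}$ simplices of type $(2,2)$ in total. Let $W(b)$ be the sum of $1/|\Aut\mathcal{T}|$ over those with $|\Gamma|+|\Gamma'|=b$. Splitting on either boundary and counting marked objects, we obtain
\begin{equation}\label{step}
(N_{22}-n_{1})\,W(b)\le\tfrac{3}{2}(b+2)\,W(b+2).
\end{equation}

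\paragraph{The estimate.}
Suppose that $\varrho>1/3$, so that the right derivative of $\kc$ is less than $1/6$. There are then $h>0$, $0<x<2/3$, and $k'$ with $\kc(k_{0}+h)<k'<\kc(k_{0})+hx/4$. Let $X=b+2n_{1}=N-N_{22}$. We divide the contributions to $G_{2}(N;\Gamma,\Gamma')$ into three classes.

First let $X\ge xN$. Raising $k_{0}$ by $h$ multiplies each weight by at least $e^{hxN/4}$, and $M$ is bounded at the couplings $(k_{0}+h,k')$. This class thus contributes at most $Ce^{(k'-hx/4)N}$, and $k'-hx/4<\kc$.

Next let $X<xN$, so that $N_{22}-n_{1}\ge\gamma N$ with $\gamma=1-3x/2>0$. For $\kc<k<\kc+1$ we have $G_{2}(N;\Gamma,\Gamma')\le\lambda(k)^{2}e^{kN}$ for all $N$, $\Gamma$, and $\Gamma'$. Summing over boundaries gives
\[
W(b+2j)\,e^{k_{0}(X+2j)/4}\le C^{b+2j}\lambda(k)^{2}e^{k(N+2j)}.
\]
Iterating \eqref{step} $j$ times, we find for $b\le j$ that
\[
W(b)\,e^{k_{0}X/4}\le\lambda(k)^{2}e^{kN}(C_{1}j/N)^{j},
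\]
where $C_{1}$ depends only on $k_{0}$ and $\gamma$. Choose $0<\epsilon<1$ with $2C_{1}\epsilon\le1/e$, and set $j=\lceil\epsilon N\rceil$. For $b\le\epsilon N$ and large $N$, the right hand side is at most $\lambda(k)^{2}e^{(k-\epsilon)N}$. The sum over $n_{1}$ and $N_{22}$ and the symmetry factor in \eqref{Z} cost only a polynomial in $N$.

Finally, for $b>\epsilon N$ we have directly $G_{2}\le\lambda(k)^{2}e^{(k-\epsilon)N+b}$. With $k=\kc+\epsilon/2$, all three classes grow at a rate below $\kc$, up to a factor exponential in $b$. Hence $\kappa_{2}<\kc$.

\section{Derivation of the growth of $\kappa_{T}$}\label{reflect}

We use the Schwarz inequality for reflections, in the spirit of \cite{FILS}. We claim that, for positive integers $a$ and $c$,
\begin{equation}\label{strict}
\kappa_{2a}<\kappa,\quad\kappa_{c}<\kappa,\quad\kappa_{2c}\le\kappa\qquad\Longrightarrow\qquad\kappa_{a+c}<\kappa.
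\end{equation}
Let $b=|\Gamma|+|\Gamma'|$ and $g=\sum_{\Sigma}G_{a}(N';\Gamma,\Sigma)\,G_{c}(N'';\Sigma,\Gamma')$. Fix $k_{1}$ with $\max(\kappa_{2a},\kappa_{c})<k_{1}<\kappa$. The Schwarz inequality and time reversal give $g^{2}\le G_{2a}(2N';\Gamma,\Gamma)\,G_{2c}(2N'';\Gamma',\Gamma')$. For any $k_{2}>\kappa$, therefore,
\[
g\le e^{k_{1}N'+k_{2}N''+Cb}.
\]
Alternatively, we may bound $G_{c}$ using $\kappa_{c}<k_{1}$, note that $|\Sigma|\le N'$, and apply \eqref{DJbound} to the first $a$ slabs. This gives
\[
g\le e^{C_{2}N'+k_{1}N''+Cb},
\]
with $C_{2}$ independent of $k_{2}$. Take the geometric mean of the two bounds with weights $1-\theta$ and $\theta$. Choose $\theta>0$ so small that $(1-\theta)k_{1}+\theta C_{2}<\kappa$, and then $k_{2}$ so close to $\kappa$ that $(1-\theta)k_{2}+\theta k_{1}<\kappa$. Summing over $N'+N''=N$ proves \eqref{strict}.

Now let $T$ be even with $\kappa_{T}>\kappa_{2}$. By \eqref{kappa} and appendix \ref{split}, this holds for all large even $T$. Let $t\ge3$ be the least index with $\kappa_{t}=\kappa_{T}$, and suppose that $t<T$. Set $c=\lfloor t/2\rfloor+1$ and $a=t-c\ge1$. Then $2a<t$, $c<t$, and $2c\le T$, so \eqref{strict} gives $\kappa_{t}<\kappa_{T}$, a contradiction. Hence $\kappa_{T-1}<\kappa_{T}$ for all large even $T$. Together with monotonicity and \eqref{kappa}, this proves theorem \ref{T4}(i).

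\section{Derivation of the volume estimates}\label{volumes}

\paragraph{Part (ii).}
Choose $\delta>0$ with $\kc-\delta>\kappa_{T}$. The ensemble exists at $\kc$, and $N^{*}$ is its mean volume. Jensen's inequality and \eqref{lower} give
\[
\delta N^{*}\le\ln\frac{Z_{T}(\kc-\delta)}{Z_{T}(\kc)}\le C(|\Gamma|+|\Gamma'|).
\]
The second statement follows because the mean volume decreases with $k_{3}$.

\paragraph{Part (iii).}
Fix $k_{1}$ with $\kappa_{2T}<k_{1}<\kc$, and write $M=M(\kc)$. We claim that, for every $\theta>0$, $\|P_{b}MP_{b'}\|\ge e^{-\theta(b+b')}$ for infinitely many pairs. Suppose not. For $0<\epsilon\le(\kc-k_{1})/2$, divide each entry of $M(\kc-\epsilon)$ according to whether $N_{3}>R(b+b')$. Since $\kappa_{1}<k_{1}$, these terms have summable block norms once $R$ is large, independently of $\epsilon$. The other terms are at most $e^{\epsilon R(b+b')}$ times the entry of $M$, so their block norms are summable for $\epsilon<\theta/R$. Then $M(\kc-\epsilon)$ is bounded, a contradiction.

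Take such a pair with $b\ge b'$. Let $\phi\ge0$ be a unit eigenvector of $P_{b}MP_{b'}MP_{b}$ for its largest eigenvalue. For even $T$ we have $\langle\phi,M^{T}\phi\rangle\ge e^{-2\theta Tb}$. On the other hand, $\|P_{b}M^{\tau}|\Sigma\rangle\|^{2}$ is a part of $Z_{2\tau}(\Sigma,\Sigma)$ with $N_{3}\ge2b$. For $0<\tau<T$ it is therefore at most $e^{-2(\kc-k_{1})b+C|\Sigma|}$.

By the Schwarz inequality, the triangulations in which some interior slice has volume at most $2\eta b$ contribute at most $Te^{-2(\kc-k_{1})b+C\eta b}$ to $\langle\phi,M^{T}\phi\rangle$. For small $\theta$ and $\eta$ and large $b$, this is less than half of the total. It is then less than half of $Z_{T}(\Gamma,\Gamma')$ for some pair of boundaries of volume $b$. For that pair $\langle n(\tau)\rangle_{T}\ge\eta b$, so $N^{*}\ge2b+2\eta(T-1)b$, whereas $N_{\min}\le2b+12T$.

\paragraph{Part (iv).}
By part (i), for large $T$ we may choose $\kappa_{T-4}<k_{1}<k_{2}<\kappa_{T-2}$. Define
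\[
S(N)=\sum_{\Sigma,\Sigma'}e^{k_{0}(|\Sigma|+|\Sigma'|)/4}\,G_{T-2}(N-|\Sigma|-|\Sigma'|-8;\Sigma,\Sigma').
\]
If $S(N)\le e^{k_{2}N}$ for all large $N$, then $\kappa_{T-2}\le k_{2}$. Hence $S(N)>e^{k_{2}N}$ on an infinite set $\mathcal{N}$. Attach the slab of appendix \ref{slab} at both ends. Under the hypotheses of part (iv),
\[
G_{T}(\bar{N}_{3};\Gamma,\Gamma')\ge e^{k_{0}(|\Gamma|+|\Gamma'|)/4}\,S(\bar{N}_{3}-|\Gamma|-|\Gamma'|)\ge e^{(k_{2}-C\eta)\bar{N}_{3}}.
\]
If $n(\tau)\le\eta\bar{N}_{3}$ for some $4\le\tau\le T-4$, cut the triangulation at $\tau$. Each piece has at most $T-4$ slabs and boundaries of volume at most $\eta\bar{N}_{3}$. Summing over $\tau$, the cutting slice, and the division of the volume, these triangulations contribute at most $T\bar{N}_{3}\,e^{(k_{1}+C\eta)\bar{N}_{3}}$. The constants $C$ do not depend on $\eta$. For small $\eta$, and after discarding finitely many elements of $\mathcal{N}$, the ratio of the two bounds is at most $e^{-\eta\bar{N}_{3}}$. This completes the proof of theorem \ref{T4}.

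\end{document}
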